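\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VR}{{\rm V}_{\rm R}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\Imm}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Negative renormalized volume]{Negative renormalized volume for hyperelliptic surfaces and surfaces of low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed Riemann surface of genus $g\geq2$ bounds a Schottky manifold of negative renormalized volume if $g\leq 14$, and in every genus if it is hyperelliptic or bielliptic. This answers a question of Maldacena for these surfaces, and shows that in genus two handlebodies dominate all other convex cocompact fillings. The proof uses a formula that recovers renormalized volume from the determinants of Laplacians and the period matrices of finite covers. We also show that, in any genus, a negative filling exists if there are $g-1$ disjoint, homologically independent simple closed geodesics whose lengths have geometric mean at most $2\pi$.
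\end{abstract}

\maketitle

\section{Introduction}

Let $(M,h)$ be a convex cocompact hyperbolic $3$-manifold with conformal boundary $X$. A conformal metric $\rho$ on $X$ determines, by Epstein's construction, an exhaustion of $M$ by convex sets $\{K_r\}_{r\gg0}$ with equidistant boundaries and $4e^{-2r}h|_{\partial K_r}\to\rho$. The \emph{$W$-volume}
\begin{equation}\label{eq:W}
W(\rho)=\operatorname{vol}(K_r)-\frac12\int_{\partial K_r}H\,da+\pi r\chi(X),
\end{equation}
where $H$ is the average of the principal curvatures, is independent of $r$ (see \cite{KS}). Its value at the hyperbolic metric is the \emph{renormalized volume} $\VR(M)$. The $W$-volume obeys the same Polyakov formula as the determinant of the Laplacian (\cite{GMS}, \cite{OPS}), so that
\begin{equation}\label{eq:Polyakov}
\log\frac{\det'\Delta_\rho}{\Area(\rho)}-\frac{W(\rho)}{3\pi}\quad\text{does not depend on the conformal metric }\rho .
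\end{equation}
Brock and Vargas Pallete \cite{BVP} extended this relation to planar domains bounded by circles, and used it to bound $\VR$ for classical Schottky groups.

Relation \eqref{eq:Polyakov} compares two metrics on one surface. In this article we express $\VR$ itself through determinants, for every Schottky manifold $M=\HH^3/\Gamma$. Call a sequence of finite index normal subgroups $\Gamma_n\lhd\Gamma$ \emph{exhaustive} if each nontrivial element of $\Gamma$ lies in only finitely many of them. Write $N_n$ for the index, $M_n=\HH^3/\Gamma_n$ for the cover and $X_n$ for its conformal boundary. Let $Z_n$ be the Selberg zeta function of $X_n$, and let $\tau_n$ be its period matrix in a symplectic basis whose $a$-cycles bound disks in $M_n$.

\begin{theorem}\label{thm:formula}
For every Schottky manifold $M$ of genus $g\geq2$ and every exhaustive sequence,
\[
\VR(M)=3\pi\lim_{n\to\infty}\frac1{N_n}\log\frac{Z_n'(1)}{\det\Imm\tau_n}\;-\;3\pi(g-1)\log2 .
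\]
\end{theorem}

This is a limiting form of Zograf's factorization formula \cite{Zograf}, in which the holomorphic factor has disappeared. The right-hand side depends only on the surfaces $X_n$ and on their compressible cycles, so it can be estimated without locating the group $\Gamma$. We give two applications.

A \emph{Schottky filling} of a closed Riemann surface $X$ is a Schottky manifold with conformal boundary $X$. Maldacena asked whether every $X$ of genus $g\geq2$ has a Schottky filling with $\VR<0$ (see \cite[Question 2.1]{VP} and \cite[Conjecture 1.2]{CGS}). Equivalently, he asked whether two handlebodies fill $X\sqcup\overline X$ with less renormalized volume than the Fuchsian manifold, for which $\VR=0$. The answer is known to be positive if $X$ has a Fuchsian Schottky uniformization, or has enough short curves (\cite{VP}, \cite{CGS}). For a classical Schottky uniformization, \cite{BVP} gives $\VR<(6g-8)\pi$, and $\VR<-2\pi$ if the planes bounding a fundamental domain are at distance at least $4$ from each other. These results do not settle the question in any genus. Our main result is the following.

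\begin{theorem}\label{thm:main}
Let $X$ be a closed Riemann surface of genus $g\geq2$.
\begin{enumerate}
\item[(a)] If $g\leq14$, then $X$ has a Schottky filling with $\VR<0$. If $g\leq11$, it has one with $\VR<-2\pi$.
\item[(b)] If $X$ admits a holomorphic map of degree two onto a surface of genus $0$ or $1$, then $X$ has a Schottky filling with $\VR<-(g-1)/3$.
\end{enumerate}
\end{theorem}

Bers' conjecture on classical Schottky uniformization is not used. We do not decide Maldacena's question for general surfaces of genus $g\geq15$.

Maxfield, Ross and Way \cite{MRW} compared handlebody and non-handlebody fillings numerically on symmetric families of genus two surfaces, and found the handlebodies to have smaller action. Theorem \ref{thm:main} gives this on the whole moduli space.

\begin{cor}\label{cor:genus2}
Every Riemann surface $X$ of genus two has a Schottky filling $M$ such that $\VR(M)<\VR(M')-2\pi$ for all convex cocompact hyperbolic $3$-manifolds $M'$ with conformal boundary $X$ that are not handlebodies.
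\end{cor}

The second application is a bound in terms of hyperbolic lengths, valid in every genus.

\begin{theorem}\label{thm:lengths}
Let $\gamma_1,\dots,\gamma_{g-1}$ be disjoint simple closed geodesics, of lengths $\ell_i$, on a closed hyperbolic surface $X$ of genus $g$. Assume that each component of their complement has genus one, as happens when they are homologically independent. Then every Schottky filling $M$ of $X$ in which all the $\gamma_i$ bound disks satisfies
\[
\VR(M)<\sum_{i=1}^{g-1}\min\Big\{3\pi\log\frac{\ell_i}{2\pi},\ \frac{\pi\ell_i}{4}-\frac{\pi^3}{\ell_i}\Big\}.
\]
In particular $\VR(M)<0$ if the geometric mean of the $\ell_i$ is at most $2\pi$.
\end{theorem}

The term $-\pi^3/\ell_i$ is the true leading behavior of $\VR$ when $\gamma_i$ is pinched \cite[Appendix A]{SW}. For the same systems of curves, Vargas Pallete \cite{VP} obtains $\VR\leq0$ when the square roots of the extremal lengths add up to at most $\sqrt{\pi(g-1)/3}$, so that a typical curve must have length $O(1/g)$. The criterion of Cremaschi, Giovannini and Schlenker \cite{CGS} applies, for instance, to a whole pants decomposition with lengths below $0.87$. What matters about the threshold $2\pi$ is that it exceeds the systole of every hyperelliptic surface and of every surface of genus at most $7$.

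Finite covers were used in \cite{VP} to sharpen an isoperimetric bound for $\VR$. The growth of $1/\det\Imm\tau_n$ that we study is a regulator growth in the sense of Bergeron and Venkatesh \cite{BV}.

\subsection*{Outline}
Section \ref{sec:covers} develops the method. Subsection \ref{sub:constant} determines the constant in Zograf's formula, and Subsection \ref{sub:limit} proves Theorem \ref{thm:formula}. In Subsection \ref{sub:surgery} we estimate how the period matrix term changes when geodesics are compressed. The applications are in Section \ref{sec:applications}: Theorem \ref{thm:main} and Corollary \ref{cor:genus2} in Subsection \ref{sub:negative}, and Theorem \ref{thm:lengths} in Subsection \ref{sub:lengths}.

\section{Renormalized volume and finite covers}\label{sec:covers}

By Koebe's retrosection theorem, each handlebody with boundary $X$ determines a Schottky filling $M$ of $X$, and we use the same letter for both. We allow genus $0$ and genus $1$, where $M$ is $\HH^3$ or a solid torus.

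The \emph{Hodge norm} of $\alpha\in H^1(X;\RR)$ is given by $\|\alpha\|^2=\min\int_X|\omega|^2$, over the closed $1$-forms $\omega$ representing $\alpha$. For a lattice $L$ in a Euclidean space, let $G(L)$ be the Gram determinant of a basis. The group $L(M)=H^1(M;\ZZ)$ is a Lagrangian sublattice of $H^1(X;\ZZ)$, and the Poincar\'e duals of the $a$-cycles form a basis of it. By the Riemann bilinear relations,
\[
G(M):=G(L(M))=\frac1{\det\Imm\tau}.
\]
In genus $0$ we set $G=1$.

\subsection{Zograf's formula and its constant}\label{sub:constant}

By \eqref{eq:Polyakov}, the quantity
\[
D(M)=\log\frac{\det'\Delta_\rho}{\Area(\rho)}+\log G(M)-\frac{W(\rho)}{3\pi}
\]
depends only on $M$. We use the following theorem of Zograf; see \cite[Theorem 1]{MT}, and \cite[Theorem 40]{GM} for the version with $\VR$.

\begin{theorem}[Zograf]\label{thm:Zograf}
For $g\geq2$ there are a constant $d_g$ and a nowhere vanishing holomorphic function $F$ on the space of marked Schottky groups of rank $g$ such that
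\[
D(\HH^3/\Gamma)=d_g+\log|F(\Gamma)|^2 .
\]
If $\Gamma$ has critical exponent $\delta<1$, then $F(\Gamma)=\prod_{\{\gamma\}}\prod_{p\geq1}(1-q_\gamma^p)$. Here $\{\gamma\}$ runs over the primitive conjugacy classes, $q_\gamma$ is the multiplier with $|q_\gamma|<1$, and the product converges absolutely.
\end{theorem}

For $g=1$ the same statement holds with $d_1=0$. Indeed, a flat torus has $\det'\Delta/\Area=\Imm\tau\,|\eta(\tau)|^4$, and $G=1/\Imm\tau$. The sets $K_r$ are tubes about a geodesic of length $2\pi\Imm\tau$, which gives $W=-\pi^2\Imm\tau$. For $g=0$ the unit sphere has $W=0$ and $\log\det'\Delta=\frac12-4\zeta'(-1)$ (see \cite{OPS}), so
\[
d_0:=D(\HH^3)=\tfrac12-4\zeta'(-1)-\log4\pi .
\]
The sign of $\VR$ will depend on the exact value of $d_g$. We find it by degeneration, as Wentworth \cite{Wentworth} did for the constants in bosonization formulas.

\begin{prop}\label{prop:constant}
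We have $d_g=(1-g)d_0$ for all $g\geq1$.
\end{prop}

\begin{proof}
Fix once and for all a smooth, rotationally invariant conformal metric on a neighborhood of $\{|z|\leq1\}$ that equals $|dz|^2/|z|^2$ near $|z|=1$. We call the closed unit disk with this metric the \emph{model cap}. Take $2g$ disjoint closed round disks in $\overline{\mathbb C}$, written as $\{|z_i|\leq1\}$ in M\"obius coordinates $z_i$, and let $U$ be their complement. Choose a conformal metric $\rho$ on $\overline{\mathbb C}$ that agrees with the model in each coordinate $z_i$, on a neighborhood of the disk.

For $T>0$, the identifications $z_iz_{i+g}=e^{-T}$ generate a classical Schottky group $\Gamma_T$. The boundary $X_T$ of $M_T=\HH^3/\Gamma_T$ is obtained from $(U,\rho)$ by attaching $g$ flat cylinders of circumference $2\pi$ and length $T$. Let $\rho_T$ be the resulting smooth metric. A cyclically reduced word of length $n$ has multiplier of modulus at most $(Ce^{-T})^n$. Hence $F(\Gamma_T)\to1$ and $D(M_T)\to d_g$ as $T\to\infty$. We compare the three terms of $D(M_T)$ with those of $D(\HH^3)$, computed with $\rho$.

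First, the standard degeneration of the period matrix gives $\Imm\tau=\frac T{2\pi}I+O(1)$. So
\[
\log G(M_T)=g\log(2\pi/T)+o(1).
\]

Second, cut both surfaces along $c=\partial U$. The gluing formula of Burghelea, Friedlander and Kappeler \cite{BFK} states that
\[
\frac{\det'\Delta}{\Area}=C_c\,\det\Delta_{\rm Dir}\,\frac{\det'\Lambda}{\operatorname{length}(c)} .
\]
Here $\Delta_{\rm Dir}$ is the Dirichlet Laplacian of the cut surface, $\Lambda$ is the sum of the Dirichlet-to-Neumann operators of the two sides, and $C_c$ depends only on the metric near $c$. On the $n$-th Fourier modes of a pair of circles, two caps contribute $|n|I$ to $\Lambda$, and a cylinder contributes
\[
\frac{n}{\sinh nT}\begin{pmatrix}\cosh nT&-1\\-1&\cosh nT\end{pmatrix},
\]
understood as a limit for $n=0$. So the operators $\Lambda$ of $X_T$ and of $\overline{\mathbb C}$ differ by a smoothing operator that tends to zero in trace norm. The kernel of each consists of the constants, so the ratio of their determinants tends to $1$. The Dirichlet determinant of $U$ cancels, and we get
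\[
\log\frac{\det'\Delta_{\rho_T}}{\Area(\rho_T)}-\log\frac{\det'\Delta_\rho}{\Area(\rho)}=g\,a(T)+o(1),
\]
where $a(T)$ involves only the Dirichlet determinants of the cylinder and of the model cap.

Third, near each circle $|z_i|=1$ the metric is $|dz_i|^2/|z_i|^2$. The Epstein surfaces are therefore tubes there, about the geodesic from $z_i=0$ to $z_i=\infty$, and they meet the plane bounded by the circle orthogonally. For large $r$, these planes cut $K_r$ into a piece facing $U$, which is the same for $M_T$ and $\HH^3$, and either $g$ segments of a tube or $2g$ copies of a piece determined by the model cap. Each term of \eqref{eq:W} is additive, so $W(\rho_T)-W(\rho)=g\,b(T)$, where $b(T)$ is independent of $g$ and $U$.

Altogether $d_g-d_0=g\,e(T)+o(1)$, with $e(T)$ independent of $g$. The case $g=1$ gives $e(T)\to-d_0$, and the proposition follows.
\end{proof}

For a closed hyperbolic surface of genus $g$ with Selberg zeta function $Z$, one has \cite{Sarnak}
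\[
{\det}'\Delta=e^{(g-1)\kappa}Z'(1),\qquad \kappa=4\zeta'(-1)-\tfrac12+\log2\pi .
\]
Since $d_0=-\kappa-\log2$, Theorem \ref{thm:Zograf} becomes
\begin{equation}\label{eq:Zograf}
\frac{\VR(M)}{3\pi}+(g-1)\log2=\log Z'(1)+\log G(M)-\log\Area(X)-\log|F(\Gamma)|^2 .
\end{equation}

\subsection{Passing to the limit}\label{sub:limit}

We first bound $Z'(1)$. The Selberg trace formula reads
\[
\operatorname{Tr}e^{-t\Delta}=\Area(X)\,k(t)+S(t),\qquad S=\sum_\gamma S_\gamma .
\]
Here $k(t)$ is the heat kernel of $\HH^2$ on the diagonal, and $\gamma$ runs over the unoriented primitive closed geodesics. Each $S_\gamma$ is positive, depends only on the length $\ell$ of $\gamma$, and satisfies
\begin{equation}\label{eq:loop}
\int_0^\infty S_\gamma(t)\frac{dt}t=-2\sum_{p\geq1}\log(1-e^{-p\ell}).
\end{equation}
The term $k$ contributes $(g-1)\kappa$ to $\log\det'\Delta$. Splitting the Mellin transform of the remaining terms at $t=1$ gives (see \cite{Naud})
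\[
\log Z'(1)=\gamma_E-\int_0^1S(t)\frac{dt}t-\int_1^\infty(S(t)-1)\frac{dt}t,
\]
where $\gamma_E$ is Euler's constant. As $\operatorname{Tr}e^{-t\Delta}\geq1$, we have $S-1\geq-\Area(X)k$. Hence for every $T\geq1$,
\begin{equation}\label{eq:Zbound}
\log Z'(1)\leq\gamma_E+\log T-\int_0^TS(t)\frac{dt}t+\Area(X)\int_T^\infty k(t)\frac{dt}t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The cover $M_n$ has genus $N_n(g-1)+1$, and $\VR(M_n)=N_n\VR(M)$. Applying \eqref{eq:Zograf} to $M_n$ gives
\begin{equation}\label{eq:Zografn}
\frac{\VR(M)}{3\pi}+(g-1)\log2=\frac{\log Z_n'(1)+\log G(M_n)}{N_n}-\frac{\log(4\pi(g-1)N_n)}{N_n}-u_n,
\end{equation}
where $u_n=\frac1{N_n}\log|F(\Gamma_n)|^2$. We must show that $u_n\to0$. Keep the $\Gamma_n$ fixed as subgroups of the abstract free group, and let $\Gamma$ vary in the marked Schottky space $\mathfrak S_g$, which is a connected complex manifold. Restriction to $\Gamma_n$ is holomorphic, so each $u_n$ is a pluriharmonic function on $\mathfrak S_g$.

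The $u_n$ are locally bounded above, uniformly in $n$. Indeed, $\VR$ is continuous, and $\log Z_n'(1)\leq CN_n$ by \eqref{eq:Zbound} with $T=1$. For $G(M_n)$, choose disjoint annuli in $X$ about $g$ curves that bound disks cutting $M$ into a ball. Their moduli can be taken locally bounded below on $\mathfrak S_g$. The Poincar\'e duals of the lifts of these curves contain a basis of $L(M_n)$, namely those outside a spanning tree of the dual graph. The squared norm of each is at most the reciprocal of the modulus of its annulus. Hadamard's inequality then gives $\log G(M_n)\leq CN_n$.

Next, $u_n\to0$ on the nonempty open set where $\delta<1$. A conjugacy class of $\Gamma$ contains at most $N_n$ conjugacy classes of $\Gamma_n$, so the product formula gives
\[
|u_n|\leq C(\Gamma)\sum|q_\gamma|,
\]
where the sum is over the nontrivial conjugacy classes of $\Gamma$ contained in $\Gamma_n$. The sum over all nontrivial classes converges, and each class occurs for only finitely many $n$. So the right-hand side tends to zero.

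By Harnack's principle, every subsequence of $(u_n)$ has a further subsequence that converges locally uniformly on $\mathfrak S_g$. The limit is real analytic and vanishes on an open set, so it vanishes identically. Thus $u_n\to0$ everywhere.
\end{proof}

\begin{defi}
For a Schottky manifold $M$ of genus $g\geq1$, set
\[
R(M)=\inf\ \liminf_{n\to\infty}\frac{\log G(M_n)}{N_n}\;-\;(g-1)\log2,
\]
where the infimum is over all exhaustive sequences.
\end{defi}

In genus one, $G(M_n)=G(M)/N_n$, so $R(M)=0$.

\begin{cor}\label{cor:R}
If $g\geq2$, then $\VR(M)\leq3\pi R(M)$. More precisely, if distinct simple closed geodesics of $X$ with lengths $\ell_1,\dots,\ell_k$ bound disks in $M$, then
\[
\VR(M)\leq3\pi R(M)+6\pi\sum_{i=1}^k\sum_{p\geq1}\log(1-e^{-p\ell_i}).
\]
\end{cor}

\begin{proof}
Each of these geodesics lifts to $N_n$ simple closed geodesics of the same length in $X_n$. Keep only their contributions to $S$ in \eqref{eq:Zbound}, divide by $N_n$, and let first $n$ and then $T$ tend to infinity. By \eqref{eq:loop},
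\[
\limsup_{n\to\infty}\frac{\log Z_n'(1)}{N_n}\leq2\sum_{i=1}^k\sum_{p\geq1}\log(1-e^{-p\ell_i}).
\]
Now apply Theorem \ref{thm:formula}.
\end{proof}

\subsection{Compressing along geodesics}\label{sub:surgery}

Let $\gd(s)=\arctan(\sinh s)$. Near a simple closed geodesic $\gamma$ of length $\ell$, let $t\in\RR/\ell\ZZ$ be arc length, let $s$ be the signed distance to $\gamma$, and put $\theta=\gd(s)$. Then $(t,\theta)$ are conformal coordinates. A one-sided collar of width $w$ has modulus $\gd(w)/\ell$, and the annular cover associated to $\gamma$ is $\{|\theta|<\pi/2\}$.

\begin{lemma}\label{lem:norm}
Suppose that $\gamma$ bounds a disk in $M$, and let $(\Gamma_n)$ be exhaustive. The Poincar\'e duals $\alpha_n$ of the lifts of $\gamma$ to $X_n$ all have the same norm, and
\[
\limsup_{n\to\infty}\|\alpha_n\|^2\leq\ell/\pi .
\]
\end{lemma}

\begin{proof}
The deck group permutes the lifts transitively, so the norms agree. Let $\Omega$ be the domain of discontinuity of $\Gamma$, and let $\tilde\gamma\subset\Omega$ be a lift of $\gamma$. It is a Jordan curve, so it separates $\Omega$. The annular cover of $\gamma$ also covers $\Omega$, with its core mapping to $\tilde\gamma$.

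Fix $\theta_0<\pi/2$. On the annular cover, the function $f=\max(0,1-|\theta|/\theta_0)$ has compact support and Dirichlet energy $2\ell/\theta_0$. For $x\in\Omega$, let $\bar f(x)$ be the maximum of $f$ over the preimages of $x$. Then $\bar f$ is Lipschitz, has compact support, and equals $1$ on $\tilde\gamma$. Almost everywhere $|d\bar f|^2$ is at most the sum of $|df|^2$ over the preimages, so $\bar f$ has energy at most $2\ell/\theta_0$.

Define $v=(1-\bar f)/2$ on one side of $\tilde\gamma$ and $v=-(1-\bar f)/2$ on the other. Then $v$ is Lipschitz, and $dv$ is a compactly supported Poincar\'e dual of $\tilde\gamma$ with energy at most $\ell/(2\theta_0)$. For large $n$ the support of $\bar f$ embeds in $X_n$, and $dv$ represents $\pm\alpha_n$ there. Let $\theta_0\to\pi/2$.
\end{proof}

Now let $c=\gamma_1\cup\dots\cup\gamma_k$ be a union of disjoint simple closed geodesics of $X$, with lengths $\ell_i$. Cut $X$ along $c$. Near each boundary circle, the part of $X$ that remains is $\{|z|\geq1\}$ in the holomorphic coordinate $z=\exp(2\pi(|\theta|\pm it)/\ell_i)$, and we attach the \emph{cap} $\{|z|\leq1\}$. This gives a closed Riemann surface $X'$, with components $X^1,\dots,X^s$ of genera $g_j$, and
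\begin{equation}\label{eq:genus}
\sum_j(g_j-1)=g-1-k .
\end{equation}
An automorphism of $X$ that preserves $c$ induces an automorphism of $X'$. Given Schottky fillings $M^j$ of the $X^j$, we attach $k$ one-handles along the caps to get a handlebody with boundary $X$. This determines a Schottky filling $M$ of $X$. Every filling in which the $\gamma_i$ bound disks arises in this way.

\begin{prop}\label{prop:surgery}
Assume that all $g_j\geq1$. Let $w,w'>0$ be such that the open $w$-neighborhoods of the $\gamma_i$ are pairwise disjoint annuli, and the open $w'$-neighborhood of each single $\gamma_i$ is an annulus. Put $m_i=(\gd w+\gd w')/\ell_i$. Then
\[
R(M)\leq\sum_{j=1}^sR(M^j)+\sum_{i=1}^k\Big(\log\frac{\ell_i}{2\pi}+\frac1{\sinh^2(2\pi m_i)}\Big).
\]
If all the $X^j$ are tori, then $R(M)\leq\sum_i\log(\ell_i/2\pi)$.
\end{prop}

\begin{proof}
We choose suitable covers of $M$, split $L(M_n)$ into two lattices, and bound each of them.

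\emph{Step 1: the covers.} We have $\Gamma=\Gamma^0*\Gamma^1*\dots*\Gamma^s$, where $\Gamma^j=\pi_1(M^j)$ for $j\geq1$ and $\Gamma^0$ is the fundamental group of the graph dual to $c$. Take any exhaustive sequences $\Gamma^j_n\lhd\Gamma^j$, $j\geq1$, of indices $N^j_n$. The group
\[
Q_n=\Gamma^0*(\Gamma^1/\Gamma^1_n)*\dots*(\Gamma^s/\Gamma^s_n)
\]
is residually finite, and acts properly and cocompactly on its Bass--Serre tree. Only finitely many of its conjugacy classes have translation length less than $n$. So it has a finite index normal subgroup whose nontrivial elements move every vertex a distance at least $n$. Let $\Gamma_n$ be the preimage of this subgroup in $\Gamma$, and write $N=N_n$ for its index. Then $\Gamma_n\cap\Gamma^j=\Gamma^j_n$.

The sequence $(\Gamma_n)$ is exhaustive. Indeed, by the normal form in a free product, a nontrivial element of $\Gamma$ has nontrivial image in $Q_n$ for large $n$, and this image moves a base vertex a bounded distance.

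Cut $M_n$ along the lifts of the disks bounded by $c$. The result consists of $N/N^j_n$ copies of the cover $M^j_n$, for each $j$. The dual graph $\mathcal G_n$ has $kN$ edges and girth at least $n$. It has $o(N)$ vertices, because $N^j_n\to\infty$. For a vertex, write $M_Y$ for the corresponding piece, $Y$ for its boundary, which is a cover of some $X^j$, and $Y^\circ\subset X_n$ for $Y$ without its caps. There is an exact sequence
\[
0\longrightarrow A_n\longrightarrow L(M_n)\longrightarrow B_n\longrightarrow0,\qquad A_n=H^1(\mathcal G_n;\ZZ),\quad B_n=\bigoplus_YL(M_Y).
\]
Give $A_n$ the restricted norm and $B_n$ the quotient norm. Then $G(M_n)=G(A_n)G(B_n)$.

\emph{Step 2: the lattice $A_n$.} The edges outside a spanning tree of $\mathcal G_n$ give a basis of $A_n$. It consists of the Poincar\'e duals of $N-o(N)$ lifts of each $\gamma_i$. By Hadamard's inequality and Lemma \ref{lem:norm},
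\begin{equation}\label{eq:A}
\limsup_{n\to\infty}\frac{\log G(A_n)}N\leq\sum_i\log\frac{\ell_i}\pi .
\end{equation}

\emph{Step 3: lifting classes from $B_n$.} Fix $Y$, and let $b$ be a boundary circle of $Y^\circ$, lying over $\gamma_i$. Let $D_b\subset Y$ be the union of the cap at $b$ and the collar of width $w$ of $b$ in $Y^\circ$. These disks are pairwise disjoint. Let $E_b\subset X_n$ be the union of the same collar and the collar of width $w'$ on the other side of $b$, which we call the far collar. After rescaling the coordinate $z$,
\[
D_b=\{|z|<1\},\qquad E_b=\{r_b<|z|<1\},\qquad r_b=e^{-2\pi m_i}.
\]
A far collar does not cross $b$, and it has diameter bounded independently of $n$. So it stays in a bounded part of $\mathcal G_n$ beyond the edge $b$. Since the girth tends to infinity, for large $n$ the far collars of the boundary circles of $Y^\circ$ are disjoint from each other and from $Y^\circ$.

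Let $\alpha\in L(M_Y)\otimes\RR$, with harmonic representative $\omega$ on $Y$. On $D_b$ write $\omega=d\operatorname{Re}\sum_{p\geq1}a_{b,p}z^p$. On $E_b$ define
\[
v_b=\operatorname{Re}\sum_{p\geq1}a_{b,p}\frac{z^p-r_b^{2p}\,\bar z^{-p}}{1-r_b^{2p}} .
\]
This function agrees with the primitive of $\omega$ on $|z|=1$ and vanishes on $|z|=r_b$. Let $\hat\alpha$ be the closed form on $X_n$ equal to $\omega$ on $Y\setminus\bigcup D_b$, to $dv_b$ on each $E_b$, and to zero elsewhere. It is cohomologous to $\omega$ on $Y^\circ$ and exact on the complement of $Y^\circ$. Its class therefore vanishes on all lifts of $c$ and on the curves that bound disks in the pieces. So it lies in $L(M_n)\otimes\RR$ and projects to $\alpha$.

The $p$-th term of $\omega$ has energy $q_{b,p}(\alpha)=\pi p|a_{b,p}|^2$ on $D_b$. The $p$-th term of $dv_b$ has energy $q_{b,p}(\alpha)(1+r_b^{2p})/(1-r_b^{2p})$ on $E_b$. Hence
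\begin{equation}\label{eq:energy}
\int_{X_n}|\hat\alpha|^2=\|\alpha\|_Y^2+P_Y(\alpha),\qquad P_Y=\sum_b\sum_{p\geq1}\frac{2r_b^{2p}}{1-r_b^{2p}}\,q_{b,p}.
\end{equation}

\emph{Step 4: the lattice $B_n$.} Extend $\alpha\mapsto\hat\alpha$ linearly to $B_n\otimes\RR$. The squared quotient norm of $\alpha$ is at most the energy of $\hat\alpha$. The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Therefore
\begin{equation}\label{eq:B}
G(B_n)\leq\prod_YG(M_Y)\det(I+P_Y),
\end{equation}
where $P_Y$ is viewed as an operator on $L(M_Y)\otimes\RR$ by means of the Hodge norm of $Y$.

Each $q_{b,p}$ is a nonnegative quadratic form on all of $H^1(Y;\RR)$. It has rank at most $2$ and is bounded by $\|\cdot\|_Y^2$, so its trace is at most $2$. It is invariant under the Hodge star, which multiplies $a_{b,p}$ by $-i$. Because $L(M_Y)\otimes\RR$ is Lagrangian, the Hodge star maps it isometrically onto its orthogonal complement. So the trace of $q_{b,p}$ on $L(M_Y)\otimes\RR$ is at most $1$, and
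\[
\log\det(I+P_Y)\leq\operatorname{tr}P_Y\leq\sum_b\sum_{p\geq1}\frac{2r_b^{2p}}{1-r_b^{2p}}\leq\sum_b\frac{2r_b^2}{(1-r_b^2)^2}.
\]
The last summand equals $1/(2\sinh^2(2\pi m_i))$. Over all $Y$ there are $2N$ boundary circles above each $\gamma_i$. Thus \eqref{eq:B} gives
\[
\frac{\log G(B_n)}N\leq\sum_j\frac{\log G(M^j_n)}{N^j_n}+\sum_i\frac1{\sinh^2(2\pi m_i)} .
\]
Choose the sequences $\Gamma^j_n$ so that the terms of the first sum converge to limits arbitrarily close to $R(M^j)+(g_j-1)\log2$. Adding \eqref{eq:A} and using \eqref{eq:genus} proves the first assertion.

Finally, $\sum_{b,p}q_{b,p}\leq\|\cdot\|_Y^2$ because the disks $D_b$ are disjoint. So the operators $P_Y$ are uniformly bounded. If all the $X^j$ are tori, each $L(M_Y)$ has rank one. There are $o(N)$ vertices, so $\sum_Y\log\det(I+P_Y)=o(N)$. Since also $R(M^j)=0$, the second assertion follows.
\end{proof}

\section{Applications}\label{sec:applications}

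\subsection{Fillings of negative renormalized volume}\label{sub:negative}

We build the handlebody by induction: compress a systole, give the capped surface its own hyperbolic metric, and repeat.

A systole $\gamma$ of length $\ell$ is simple, and its open $\ell/4$-neighborhood is an annulus (compare \cite{BS}). Indeed, a geodesic arc of length $d$ that is orthogonal to $\gamma$ at both ends closes up, along a subarc of $\gamma$ of length at most $\ell/2$, to a noncontractible loop. So $d\geq\ell/2$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Apply Proposition \ref{prop:surgery} to a single systole, with $w=w'=\ell/4$. The components of $X'$ have positive genus, and we get
\begin{equation}\label{eq:step}
R(M)\leq\sum_jR(M^j)+C(\ell),\qquad C(\ell)=\log\frac\ell{2\pi}+\sinh^{-2}\Big(\frac{4\pi\gd(\ell/4)}\ell\Big).
\end{equation}
Since $\gd$ is concave on $[0,\infty)$, the function $C$ is increasing.

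The table below lists numbers $s_g$ that bound the systole of every closed hyperbolic surface of genus $g$. The bound for $g=2$ is due to Jenni \cite{Jenni}. Those for $3\leq g\leq7$ are due to Fortier Bourque and Petri \cite[Table 1]{FBP}. The others come from Bavard's inequality \cite{Bavard96}, which states that the systole $\ell$ satisfies
\[
\cosh(\ell/2)\leq\frac1{2\sin(\pi/(12g-6))}.
\]
Put $b_1=0$ and $b_g=C(s_2)+\dots+C(s_g)$. All entries are rounded upward.
\[
\begin{array}{c|c|r|r}
g&s_g&C(s_g)\leq&b_g\leq\\\hline
2&3.0572&-0.707&-0.707\\
3&4.1948&-0.385&-1.092\\
4&4.8769&-0.229&-1.321\\
5&5.3820&-0.126&-1.447\\
6&5.7837&-0.049&-1.496\\
7&6.1172&0.011&-1.485\\
8&6.7082&0.111&-1.374
\end{array}
\qquad
\begin{array}{c|c|r|r}
g&s_g&C(s_g)\leq&b_g\leq\\\hline
9&6.9590&0.152&-1.222\\
10&7.1817&0.187&-1.035\\
11&7.3821&0.219&-0.816\\
12&7.5642&0.246&-0.570\\
13&7.7311&0.272&-0.298\\
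14&7.8852&0.294&-0.004\\
&&&
\end{array}
\]

We claim that every surface of genus $1\leq g\leq14$ has a Schottky filling with $R\leq b_g$. This holds for $g=1$. Let $g\geq2$, and fill the components of $X'$ using the inductive hypothesis. If the systole is nonseparating, \eqref{eq:step} gives $R(M)\leq b_{g-1}+C(s_g)=b_g$. If it is separating, then $g=g_1+g_2$ with $g_1,g_2\geq1$. Since $C(s_j)$ increases with $j$, we have $b_{g_1}+b_{g_2}\leq b_{g-1}$, and again $R(M)\leq b_g$.

By Corollary \ref{cor:R}, $\VR(M)\leq3\pi b_g$. The table shows that $b_g<0$ for $2\leq g\leq14$, and $b_g<-2/3$ for $2\leq g\leq11$.
\end{proof}

For part (b) we need a systole bound that is independent of the genus. The next lemma and its proof are due to Bavard \cite{Bavard92} in the hyperelliptic case.

\begin{lemma}\label{lem:systole}
Let $X$ have genus $g\geq2$ and a holomorphic involution $\iota$ with quotient of genus at most one. Then the systole of $X$ is at most
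\[
\ell_0=4\operatorname{arccosh}\frac1{2\sin(\pi/12)}=5.1067\ldots
\]
\end{lemma}

\begin{proof}
By Riemann--Hurwitz, $\iota$ has at least $2g-2$ fixed points. Consider their preimages in $\HH^2$, and let $a$ be the least distance between two of them. Their Voronoi cells have average area at most $4\pi(g-1)/(2g-2)=2\pi$. Let $\beta$ be the angle of the equilateral triangle of side $a$. By B\"or\"oczky's bound \cite{Boroczky} for packings by disks of radius $a/2$, each cell has area at least $2\pi(\pi-3\beta)/(3\beta)$. Hence $\beta\geq\pi/6$, and
\[
\cosh(a/2)=\frac1{2\sin(\beta/2)}\leq\frac1{2\sin(\pi/12)}.
\]
The half-turns about two preimages at distance $a$ are lifts of $\iota$. Their product is a deck transformation of translation length $2a\leq\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\mathcal C$ be the class consisting of all tori and of all surfaces as in Lemma \ref{lem:systole}. We show by induction on $g$ that each $X\in\mathcal C$ has a Schottky filling with
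\begin{equation}\label{eq:hyp}
R(M)\leq-0.037\,(g-1).
\end{equation}
Since $3\pi\cdot0.037>1/3$, the theorem then follows from Corollary \ref{cor:R}. The case $g=1$ is clear. Let $g\geq2$. If $g=2$, take $\iota$ to be the hyperelliptic involution, which preserves every simple closed geodesic.

Let $\gamma$ be a systole, of length $\ell\leq\ell_0$, and put $c=\gamma\cup\iota\gamma$. Two distinct systoles meet at most once. Since $\iota$ preserves the intersection form and $\iota^2=1$, we have $\gamma\cdot\iota\gamma=\iota\gamma\cdot\gamma$, so this number is zero. Hence $\gamma$ and $\iota\gamma$ are equal or disjoint, and $c$ has $k=1$ or $k=2$ components.

\emph{The components of $X'$ belong to $\mathcal C$.} First, none of them is a sphere. This is clear for $k=1$. For $k=2$, the involution permutes the four boundary circles of $X\setminus c$ and fixes none of them. A planar component has at least three of these circles, so it is invariant and has all four. This forces $g=2$, where $k=1$.

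Next, $\iota$ induces an involution of $X'$. The components of the quotient have genus at most one, because they are obtained by adding disks to subsurfaces of $X/\iota$. An invariant component of $X'$ is therefore in $\mathcal C$. A component that is not invariant is isomorphic to a component of the quotient, so it is a torus. All components have genus less than $g$.

\emph{The collars.} Put $x=\sinh(\ell/4)$. Suppose that $k=2$, and let $d$ be the distance between $\gamma$ and $\iota\gamma$. A regular neighborhood of the union of $c$ and a shortest arc joining the two curves is a pair of pants. Its third boundary curve is noncontractible, so it is homotopic to a geodesic of length $\ell'\geq\ell$. The right-angled hexagon formula \cite[Theorem 2.4.1]{Buser} gives
\[
\sinh^2(\ell/2)\cosh d-\cosh^2(\ell/2)=\cosh(\ell'/2)\geq\cosh(\ell/2).
\]
Thus $\cosh d-1\geq1/(\cosh(\ell/2)-1)$, which is the same as $\sinh(d/2)\geq1/(2x)$. For either value of $k$, Proposition \ref{prop:surgery} therefore applies with
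\[
w'=\ell/4,\qquad w=\min\{\ell/4,\ \operatorname{arcsinh}(1/(2x))\}.
\]

We claim that $m=(\gd w+\gd w')/\ell>0.258$. If $x\leq1/\sqrt2$, then
\[
m=2\gd(\ell/4)/\ell\geq2\gd(\ell_0/4)/\ell_0>0.4.
\]
Otherwise $m=f/\ell$, where
\[
f=\arctan x+\arctan\frac1{2x}=\arctan\Big(2x+\frac1x\Big)\geq\arctan(2\sqrt2)>1.2 .
\]
For $\ell\leq\ell_0$ we have
\[
\frac{df}{d\ell}\leq\frac{\sqrt{1+x^2}}{2(5+4x^2)}\leq\frac18<\frac f\ell .
\]
So $f/\ell$ is decreasing in this range. At $\ell=\ell_0$ we find $x=1.6528\ldots$, $f=1.3204\ldots$ and $f/\ell=0.2585\ldots$, which proves the claim.

\emph{The induction.} Each component of $c$ contributes to the bound in Proposition \ref{prop:surgery} at most
\[
\log\frac{\ell_0}{2\pi}+\frac1{\sinh^2(2\pi\cdot0.258)}<-0.207+0.170=-0.037 .
\]
Fill the components of $X'$ using the inductive hypothesis. By \eqref{eq:genus},
\[
R(M)\leq-0.037\Big(\sum_j(g_j-1)+k\Big)=-0.037\,(g-1),
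\]
which is \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus2}]
Suppose that $M'$ has compressible boundary, and cut it along a compressing disk. We get one or two irreducible manifolds, each bounded by a torus. Their fundamental groups are subgroups of $\pi_1(M')$, so they contain no $\ZZ^2$. Hence the pieces are solid tori and $M'$ is a handlebody.

A filling $M'$ that is not a handlebody thus has incompressible boundary. For such manifolds $\VR(M')\geq0$, by a theorem of Bridgeman, Brock and Bromberg \cite{BBB}. Theorem \ref{thm:main}(a) provides a Schottky filling $M$ with $\VR(M)<-2\pi$.
\end{proof}

\subsection{Renormalized volume and lengths of compressible geodesics}\label{sub:lengths}

When the curves already cut $X$ into pieces of genus one, no induction is needed, and all lengths are measured in the hyperbolic metric of $X$.

\begin{proof}[Proof of Theorem \ref{thm:lengths}]
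All components of $X'$ are tori, so Proposition \ref{prop:surgery} gives $R(M)\leq\sum_i\log(\ell_i/2\pi)$. By Corollary \ref{cor:R},
\[
\VR(M)\leq3\pi\sum_{i=1}^{g-1}\Phi(\ell_i),\qquad\Phi(\ell)=\log\frac\ell{2\pi}+2\sum_{p\geq1}\log(1-e^{-p\ell}).
\]
Clearly $\Phi(\ell)<\log(\ell/2\pi)$. The transformation law $\eta(i/y)=\sqrt y\,\eta(iy)$ of the Dedekind function, at $y=\ell/2\pi$, gives
\[
\Phi(\ell)=\frac\ell{12}-\frac{\pi^2}{3\ell}+2\sum_{p\geq1}\log(1-e^{-4\pi^2p/\ell})<\frac\ell{12}-\frac{\pi^2}{3\ell}.
\]
Multiplying these two bounds by $3\pi$ and summing over $i$ proves the theorem.
\end{proof}

\begin{remark}
Theorem \ref{thm:lengths} places no condition on the last meridian of the handlebody. The bound holds for every choice of solid tori filling the components of $X'$. So a surface that satisfies its length condition has infinitely many Schottky fillings of negative renormalized volume.
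\end{remark}

\end{document}
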